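\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ff}{\mathcal F}
\DeclareMathOperator{\med}{med}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cla}{Claim}
\newtheorem{pro}{Problem}

\title{Matching and intersection theorems for triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We determine, for all $n$ and $s$, the largest number of triangles on $n$ points in convex position such that no $s+1$ of them have pairwise disjoint interiors. This number is at most $\frac{s}{s+3}\binom{n+1}{3}$, with equality exactly when $n\equiv\pm1\pmod{s+3}$. The case $s=1$ is a theorem of Frankl, Holmsen and Kupavskii. We also show that every large point set in general position spans a pairwise intersecting family with at least $(\frac29+\varepsilon)\binom n3$ triangles, where $\varepsilon>0$ is absolute. Thus the Boros--F\"uredi constant, which is optimal for triangles with a common point, is not optimal for pairwise intersecting triangles.
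\end{abstract}

Throughout, $P$ is a set of $n\ge3$ points in the plane, no three on a line, and a triangle {\em spanned} by $P$ is the convex hull of three of its points. We call two triangles {\em disjoint} if their interiors are disjoint. The {\em matching number} $\nu(\ff)$ of a family $\ff$ of triangles is the largest number of pairwise disjoint members of $\ff$, and $\ff$ is {\em intersecting} if $\nu(\ff)\le1$. We ask how large a family spanned by $P$ can be if its matching number is bounded.

\paragraph{Background.}
Let $F(n)=n(n^2-1)/24$ for odd $n$ and $F(n)=n(n^2-4)/24$ for even $n$. Frankl, Holmsen and Kupavskii \cite{FHK} proved a geometric analogue of the Erd\H os--Ko--Rado theorem: if $P$ is in convex position, then the largest intersecting family spanned by $P$ has exactly $F(n)\sim\frac14\binom n3$ members. F\"uredi, Mubayi, O'Neill and Verstra\"ete \cite{FMOV} extended the upper bound to every $P$ by counting cyclic triples in a tournament. They also solved the extremal problem for several other forbidden pairs of triangles.

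For set systems, the step from intersecting families to families with a given matching number leads to the Erd\H os matching problem \cite{erdos}. For closed segments on points in convex position, Kupitz \cite{kupitz} proved that more than $sn$ segments always include $s+1$ pairwise disjoint ones (see also \cite{KP}). For triangles we know of no earlier sharp result, even an asymptotic one, for any $s\ge2$.

A second question is what remains of the lower bound in the theorem of \cite{FHK} without convex position. Let $f(n)$ be the largest number such that every $n$-point set spans an intersecting family of $f(n)$ triangles, and put $c=\liminf f(n)/\binom n3$. Determining $f(n)$ is part of Problem~1 in \cite{FHK}, where a construction of B.~Janzer giving $c<\frac14$ is reported. The known lower bound $c\ge\frac29$ comes from the theorem of Boros and F\"uredi \cite{BF} that some point lies in $(\frac29-o(1))\binom n3$ of the triangles. Triangles through a common point cannot give more, by a construction of Bukh, Matou\v sek and Nivasch \cite{BMN}.

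\paragraph{Results.}
Our main theorem solves the matching problem in convex position for all values of the parameters. For $s\ge1$, let $r\in\{0,\dots,s+2\}$ be the remainder of $n$ modulo $s+3$, and put
\[
F_s(n)=\frac{s}{s+3}\binom{n+1}{3}-\frac{n\,e}{2(s+3)},\qquad
e=\begin{cases}(r-1)(s+2-r)&\text{if } r\ne0,\\ s&\text{if } r=0.\end{cases}
\]

\begin{thm}\label{thm1}
Let $n\ge3$ and $s\ge1$, and let $P$ be a set of $n$ points in convex position. The largest family $\ff$ of triangles spanned by $P$ with $\nu(\ff)\le s$ has exactly $F_s(n)$ members. If $n\equiv\pm1\pmod{s+3}$, then the extremal family is unique.
\end{thm}

Since $F_1(n)=F(n)$, this contains the theorem of \cite{FHK}. For fixed $s$, the extremal density tends to $\frac{s}{s+3}$. For example, let $s=2$, let $5\nmid n$, and let $P$ be equally spaced on a circle of length $1$. The vertices of a triangle cut the circle into three arcs. An extremal family consists of the triangles for which no arc is longer than $\frac35$ and at most one is longer than $\frac25$.

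We have not been able to remove convex position from Theorem~\ref{thm1} for $s\ge2$. The following bound shows that the asymptotic result holds for all point sets at the price of replacing $s$ by $2s+1$.

\begin{thm}\label{thm2}
Let $P$ be any set of $n$ points in general position. Every family $\ff$ of triangles spanned by $P$ with $\nu(\ff)\le s$ satisfies $|\ff|\le\frac{2s+1}{2s+4}\binom{n+1}{3}$.
\end{thm}

Our last theorem says that $c>\frac29$.

\begin{thm}\label{thm3}
There is an absolute constant $\varepsilon>0$ such that, for all sufficiently large $n$, every set of $n$ points in general position spans an intersecting family of at least $(\frac29+\varepsilon)\binom n3$ triangles.
\end{thm}

The proof gives a very small $\varepsilon$, which we do not compute. Theorem~\ref{thm3} also improves the leading constant in the lower bound $n^3/27-O(n^2)$ for the chromatic number of the intersection graph of the open triangles spanned by $P$; see \cite{FW}.

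The three theorems are proved in Sections~\ref{proof1}, \ref{proof2} and~\ref{proof3}, which can be read independently.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm1}}\label{proof1}

Put $m=s+3$ and $q=\lfloor n/m\rfloor$, so that $n=qm+r$. Let
\[
N(n)=n\sum_{j=1}^{q}(n-jm)=\frac{n\big(n(n-m)+r(m-r)\big)}{2m}.
\]
Since $\binom n3-\frac sm\binom{n+1}3=\frac{n(n(n-m)+m-1)}{2m}$, we have
\begin{equation}\label{eq:missing}
\binom n3-F_s(n)=\begin{cases}N(n)&\text{if } r\neq0,\\ N(n)+n-2q&\text{if } r=0.\end{cases}
\end{equation}
We show that this is the least number of triangles that a family with matching number at most $s$ can omit.

In this subsection the vertices of a triangle $abc$ are listed clockwise. A {\em potential} is a function $\varphi$ from the ordered pairs of distinct points of $P$ to $\{0,\dots,s\}$ such that $\varphi(a,b)+\varphi(b,a)=s$ for all $a\ne b$, and every triangle $abc$ has nonnegative {\em weight}
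\[
w(abc):=s-\varphi(a,b)-\varphi(b,c)-\varphi(c,a)=\varphi(a,c)-\varphi(a,b)-\varphi(b,c).
\]
We call $\varphi(a,b)$, $\varphi(b,c)$, $\varphi(c,a)$ the {\em values} of the sides of $abc$. The second expression for $w$ shows that $\varphi(a,b)$ is nondecreasing as $b$ moves clockwise from $a$.

\begin{cla}\label{cla:pot}
We have $\nu(\ff)\le s$ if and only if there is a potential for which every member of $\ff$ has positive weight.
\end{cla}
\begin{proof}
Suppose that $\nu(\ff)\le s$, and number the points $1,\dots,n$ clockwise. For $a<b$, let $\varphi(a,b)$ be the matching number of the subfamily spanned by $\{a,a+1,\dots,b\}$, and put $\varphi(b,a)=s-\varphi(a,b)$. If $a<b<c$, then the convex hulls of $\{a,\dots,b\}$, $\{b,\dots,c\}$ and $\{a,b,c\}$ have pairwise disjoint interiors. Hence $\varphi(a,c)\ge\varphi(a,b)+\varphi(b,c)$, and the inequality is strict if $abc\in\ff$.

Conversely, take any potential. A collection of pairwise disjoint triangles extends to a triangulation of the convex $n$-gon. The triangulation has $n-2$ triangles, and each of its $n-3$ diagonals occurs as a side once in each direction. So its total weight is at most $s(n-2)-s(n-3)=s$, and at most $s$ of its triangles have positive weight.
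\end{proof}

Fix a potential. A triangle $abc$ is {\em flat at $a$} if $\varphi(a,b)=\varphi(a,c)$, and it is {\em flat} if it is flat at some vertex. Let $n_i(a)$ be the number of points $b$ with $\varphi(a,b)=i$. Put
\[
d_i(a)=\begin{cases}n_i(a)-2q&\text{if } i\in\{0,s\},\\ n_i(a)-q&\text{if } 0<i<s.\end{cases}
\]
Note that $\sum_i d_i(a)=r-1$. Define the {\em excess} of $a$ by
\[
E(a)=\frac12\binom{d_0(a)}2+\sum_{i=1}^{s-1}\binom{d_i(a)}2+\frac12\binom{d_s(a)}2,
\]
where $\binom x2=x(x-1)/2$ for negative $x$ as well. Then $E(a)\ge0$, with equality if and only if all $d_i(a)$ belong to $\{0,1\}$.

\begin{cla}\label{cla:flat}
Flat triangles have weight zero, and their number is $N(n)+\sum_{a\in P}E(a)$.
\end{cla}
\begin{proof}
We have $\varphi(a,c)-\varphi(a,b)=w(abc)+\varphi(b,c)$. Thus $abc$ is flat at $a$ if and only if it has weight zero and the side opposite to $a$ has value zero. In particular, the values of the sides of a flat triangle add up to $s$, and one or two of them vanish. If one vanishes, the triangle is flat at exactly one vertex $a$, and $0<\varphi(a,b)=\varphi(a,c)<s$. If two vanish, it is flat at exactly two vertices, and at each of them the common value of $\varphi$ is $0$ or $s$. The number of flat triangles is therefore
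\begin{equation}\label{eq:flat}
\sum_{a\in P}\left[\frac12\binom{n_0(a)}2+\sum_{i=1}^{s-1}\binom{n_i(a)}2+\frac12\binom{n_s(a)}2\right].
\end{equation}
Apply the identity $\binom x2=kx-\binom{k+1}2+\binom{x-k}2$, with $k=2q$ for the two outer terms and $k=q$ for the others. The bracket becomes
\[
q(n-1)-(s-1)\binom{q+1}2-\binom{2q+1}2+E(a)=qn-m\binom{q+1}2+E(a),
\]
which equals $N(n)/n+E(a)$.
\end{proof}

For $s=1$ a potential is a tournament, and \eqref{eq:flat} is the classical count of its transitive triples, as used in \cite{FMOV}. Claims~\ref{cla:pot} and~\ref{cla:flat} give $|\ff|\le F_s(n)$ when $r\ne0$. By \eqref{eq:missing}, the next claim gives it when $r=0$.

\begin{cla}\label{cla:div}
If $n=qm$, then $\sum_{a\in P}E(a)\ge n-2q$.
\end{cla}
\begin{proof}
Here $\sum_i d_i(a)=-1$, so some $d_i(a)$ is negative and $E(a)\ge\frac12$. Moreover, $E(a)\ge1$ unless the vector $(d_0(a),\dots,d_s(a))$ is $(-1,0,\dots,0)$ or $(0,\dots,0,-1)$. Say that $a$ is of the first or the second type in these two cases.

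Identify $P$ with $\mathbb Z_n$ in clockwise order, and let $2\le k\le m-2$. By the monotonicity of $\varphi(a,\cdot)$, we have $\varphi(a,a+kq)=k-1$ if $a$ is of the first type, and $\varphi(a,a+kq)=k-2$ if $a$ is of the second type. If $a$ and $b=a+kq$ had the same type, then, as $a=b+(m-k)q$, the sum $\varphi(a,b)+\varphi(b,a)$ would be $m-2$ or $m-4$. But this sum is $s=m-3$.

Consequently, among the $m\ge4$ points of a residue class modulo $q$, any two points of the same type are cyclically consecutive. So the class has at most two points of each type. Altogether at most $4q$ points have excess less than $1$, and the total excess is at least $n-\frac12\cdot4q$.
\end{proof}

We turn to the constructions. Suppose first that $r\ne0$. Place $n$ equally spaced points on a circle of length $m$, and move them slightly so that no clockwise distance $\ell(a,b)$ is an integer. Identify these points with $P$, preserving the cyclic order, and define
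\[
\varphi(a,b)=\big|\{k\in\{2,3,\dots,s+1\}:\ k<\ell(a,b)\}\big|.
\]
The set $\{2,\dots,s+1\}$ is invariant under $k\mapsto m-k$, so $\varphi(a,b)+\varphi(b,a)=s$. A side of value $i>0$ corresponds to an arc longer than $i+1$. Thus, if all three sides of a triangle have positive values, these values add up to less than $m-3=s$, and the weight is positive. If instead $\varphi(b,c)=0$, say, then $w(abc)=\varphi(a,c)-\varphi(a,b)\ge0$, with equality only if $abc$ is flat. Hence $\varphi$ is a potential, and all triangles that are not flat have positive weight. By Claim~\ref{cla:pot}, they form a family with matching number at most $s$.

For $0<i<s$, the number $n_i(a)$ counts the points in an arc of length $1$. The numbers $n_0(a)$ and $n_s(a)$ count the points in an open arc of length $2$ with endpoint $a$. As $q<n/m<q+1$, for a small enough perturbation the former numbers lie in $\{q,q+1\}$ and the latter in $\{2q,2q+1\}$. So every excess is zero, and our family omits exactly $N(n)$ triangles.

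If $n=qm$, take the family just constructed on $n+1$ points. It omits $N(n+1)=(n+1)\big(q+\frac{n(q-1)}2\big)$ triangles. Delete a point that belongs to the largest number of omitted triangles. On the remaining $n$ points, the number of omitted triangles is at most
\[
\frac{n-2}{n+1}\,N(n+1)=\frac{n^2(q-1)}2+n-2q=N(n)+n-2q,
\]
as required.

Finally, let $r\in\{1,s+2\}$, let $\ff$ be extremal, and take a potential given by Claim~\ref{cla:pot}. By Claim~\ref{cla:flat}, all excesses vanish and $\ff$ consists of all triangles that are not flat. The $s+1$ numbers $d_i(a)\in\{0,1\}$ have sum $r-1$, so they all equal $0$ if $r=1$ and all equal $1$ if $r=s+2$. By monotonicity this determines $\varphi$, and hence $\ff$. \qed

\subsection{Proof of Theorem~\ref{thm2}}\label{proof2}

We may assume that no two points of $P$ lie on a vertical line. Fix $v\in P$. Label each point $u$ to the right of $v$ by the matching number of the family of those members of $\ff$ that have leftmost vertex $v$ and lie on or below the line $vu$. Label the points to the left of $v$ in the same way, using the members with rightmost vertex $v$.

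If $u,u'$ are on the same side of $v$ and $vuu'\in\ff$, then their labels differ, since $vuu'$ is disjoint from all members used to label the lower of the two rays. The largest label on the left and the largest label on the right add up to at most $s$. Thus side and label divide $P\setminus\{v\}$ into at most $s+2$ classes, and any two points of one class form with $v$ a triangle outside $\ff$. By convexity there are at least $\frac{(n-1)(n-s-3)}{2(s+2)}$ such pairs. A triangle arises in this way only from its leftmost or its rightmost vertex, so
\[
|\ff|\le\binom n3-\frac{n(n-1)(n-s-3)}{4(s+2)}=\frac{2s+1}{2s+4}\binom{n+1}3.
\]
This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm3}}\label{proof3}

The plan is as follows. If no point lies in noticeably more than $\frac29$ of the triangles, then a nearly deepest point can be moved past a proportion $\delta$ of the set at a cost of only $O(\delta^2)$ in depth. We combine two positions of this point into one intersecting family, with a gain that outweighs this cost.

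We begin with the families that we use. Let $\Delta$ be a closed triangle. For a nonzero linear function $\psi$ on $\R^2$, let $\med\psi$ be the median of its values at the three vertices of $\Delta$. Let $\ff_\Delta$ consist of all triangles $T$ such that
\[
\min_T\psi<\med\psi<\max_T\psi\qquad\text{for every }\psi\neq0.
\]
For $x\notin\Delta$, let $z(x)$ be the middle vertex of $\Delta$ as seen from $x$, with ties broken arbitrarily. The line through $x$ and $z(x)$ meets the side opposite to $z(x)$. Put $\theta(x)=x-z(x)$.

\begin{cla}\label{cla:med}
The family $\ff_\Delta$ is intersecting, and it contains every triangle that has two vertices of $\Delta$ in its interior. For $x\notin\Delta$, the numbers $\psi(x)-\med\psi$ and $\psi(\theta(x))$ have the same sign. A triangle with vertices $x_1,x_2,x_3\notin\Delta$ belongs to $\ff_\Delta$ if and only if $\theta(x_1),\theta(x_2),\theta(x_3)$ positively span $\R^2$.
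\end{cla}
\begin{proof}
Two disjoint triangles $T,T'$ satisfy $\max_T\psi\le\min_{T'}\psi$ for some $\psi\ne0$, so they cannot both belong to $\ff_\Delta$. The second assertion holds because the median of three numbers lies between any two of them.

Let the line through $x$ and $z=z(x)$ meet the opposite side at $y$. Then $x-y$ is a positive multiple of $\theta(x)$. If $\psi(\theta(x))>0$, then $\psi(x)$ exceeds both $\psi(z)$ and $\psi(y)$. It therefore exceeds the values at two vertices, and $\psi(x)>\med\psi$. The negative case is symmetric. If $\psi(\theta(x))=0$, then $\psi(x)=\psi(z)=\psi(y)$, and this value is the median. The last assertion follows: both conditions say that every $\psi\ne0$ is positive at some $\theta(x_i)$.
\end{proof}

It is convenient to work with a measure $\mu$ on $\R^2$ that has a positive continuous density and total mass $3$. The {\em size} $|\mathcal G|$ of a measurable family $\mathcal G$ of unordered $k$-tuples is its measure with respect to $\mu^k/k!$. The family of all triangles has size $\frac92$, so the proportion $\frac29$ corresponds to size $1$. We prove that, for a sufficiently small absolute constant $\delta>0$,
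\begin{equation}\label{eq:goal}
\text{every such $\mu$ admits an intersecting family of size greater than $1+\delta^4$.}
\end{equation}

This implies the theorem. Surround the points of $P$ by discs so small that no line meets three of them. Spread mass $3(1-\frac1n)$ equally among the discs, and the remaining mass over the whole plane. Take a family given by \eqref{eq:goal}, and choose a random point in each disc. The expected proportion of the triangles on these $n$ points that lie in the family is at least $\frac29(1+\delta^4)-O(1/n)$. Two triangles are disjoint if and only if the line through a side of one of them weakly separates them, and this depends only on the orientations of triples of vertices. So the corresponding triangles spanned by $P$ form an intersecting family.

Suppose from now on that \eqref{eq:goal} fails for $\mu$. All constants in the $O$-notation are absolute, and we ignore sets of measure zero. We use the centerpoint theorem \cite{rado}: for every finite Borel measure on the plane there is a point such that each closed half-plane containing it has at least a third of the total mass.

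Let $D(q)$ be the size of the family of triangles with $q$ in their interior. By assumption, $D(q)\le1+\delta^4$. For fixed $q$, write $x\to y$ if the counterclockwise angle from $x$ to $y$ around $q$ is less than $\pi$, and let $d(x)=\mu\{y:x\to y\}$. The triangles containing $q$ are the cyclic triples of this tournament. Counting the other triples by their sources, and using $\int d\,\mathrm d\mu=\frac92$, we get
\begin{equation}\label{eq:depth}
D(q)=\frac92-\frac12\int d^2\,\mathrm d\mu=\frac98-\frac12\int\Big(d-\frac32\Big)^2\mathrm d\mu.
\end{equation}
The next claim follows the centerpoint argument of Boros and F\"uredi \cite{BF}, keeping track of the slack.

\begin{cla}\label{cla:cones}
There are three lines through a point $o$ such that three alternate open sectors $A_1,A_2,A_3$, out of the six that they form, each have mass $1+O(\delta^2)$.
\end{cla}
\begin{proof}
Choose $o$ to maximize the least mass $t$ of a half-plane with $o$ on its boundary. Then $1\le t\le\frac32$. Put $h=\frac32-t$. We have $h>0$, as otherwise $D(o)=\frac98$. The inner unit normals of the half-planes through $o$ of mass $t$ form a compact set. Its convex hull contains the origin, since otherwise a small translation of $o$ would increase $t$. No two of these normals are opposite, so three of them positively span $\R^2$. The corresponding closed half-planes $H_1,H_2,H_3$ cover the plane.

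Let $\frac32+G(\alpha)$ be the mass to the left of the line through $o$ with direction $\alpha$. Then $|G|\le h$ and $G(\alpha+\pi)=-G(\alpha)$. The function $G$ takes the values $-h$ and $h$ alternately at the six directions of the boundaries of the $H_i$. Let $\lambda$ be the average of the angular distribution of $\mu$ around $o$ and its antipodal image. It has total mass $3$, and $|\mathrm dG|\le2\,\mathrm d\lambda$. So on each of the six arcs we have
\[
\int(h^2-G^2)\,\mathrm d\lambda\ge\frac12\int_{-h}^h(h^2-y^2)\,\mathrm dy=\frac23h^3.
\]
By \eqref{eq:depth},
\[
D(o)=\frac98-\frac12\int G^2\,\mathrm d\lambda\ge\frac98-\frac32h^2+2h^3=1+(t-1)^2\Big(\frac12+2h\Big).
\]
Hence $t=1+O(\delta^2)$. For $\{i,j,k\}=\{1,2,3\}$, put $A_i=\R^2\setminus(H_j\cup H_k)\subset H_i$. Then $3-2t\le\mu(A_i)\le t$.
\end{proof}

Every triangle with one vertex in each $A_i$ contains $o$. Number the $A_i$ counterclockwise, with indices modulo $3$. Let $a_i$ be a centerpoint of the restriction of $\mu$ to $A_i$; as $A_i$ is open and convex, $a_i\in A_i$.

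We use homogeneous barycentric coordinates $(x_1:x_2:x_3)$ with respect to $a_1,a_2,a_3$, taken up to a positive factor and scaled so that $o=(1:1:1)$. For $q$ inside the triangle $a_1a_2a_3$, the three rays from $q$ pointing away from $a_1,a_2,a_3$ cut the plane into the convex sectors
\[
S_i(q)=\{x:\ x_i/q_i>x_j/q_j\text{ for both } j\ne i\}.
\]
(In logarithmic coordinates these are the sectors used in tropical convexity \cite{DS}.) We have $a_i\in S_i(q)$ and $A_i\subset S_i(o)$.

For $\rho>1$, let $Q$ be the convex hexagon $\{q:q_i\le\rho q_j\text{ for all }i,j\}$. Let $U$ be the set of points whose largest coordinate is less than $\rho$ times the second largest. A point outside $U$ lies in a sector with the same index for all $q\in Q$. The mass of $U$ is continuous in $\rho$ and tends to $0$ as $\rho\to1$. As $\rho\to\infty$, the set $U$ exhausts the points with at least two positive coordinates. These include all points of $A_1$ that are closer than $a_1$ to the line $a_2a_3$, and so have mass at least $\mu(A_1)/3$. We may therefore fix $\rho$ so that $\mu(U)=\delta$. For $q\in Q$, the sets $S_i(q)$ and $A_i$ then differ by a set of mass $O(\delta)$.

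\begin{cla}\label{cla:sectors}
For every $q\in Q$, the triangles that have one vertex in each $S_i(q)$ and do not contain $q$ form a family of size $O(\delta^2)$.
\end{cla}
\begin{proof}
Write $S_i=S_i(q)$ and $\mu_i=\mu(S_i)$. Since $\mu_i=1+O(\delta)$ and $\sum\mu_i=3$, we have $\mu_1\mu_2\mu_3=1-O(\delta^2)$. Call a pair $(x,y)\in S_i\times S_{i+1}$ {\em backward} if $y\to x$. Let $B$ be the set of all backward pairs, and put $\beta=\beta(q)=\mu^2(B)$. Each triangle in the claim has a backward pair of vertices, so it suffices to prove that $\beta=O(\delta^2)$.

For $x\in S_i$, let $g(x)$ and $f(x)$ be the masses of the parts of $S_i$ before and after $x$ in the counterclockwise order. Let $u(x)$ and $v(x)$ be the masses of its backward partners in $S_{i+1}$ and $S_{i-1}$, respectively. Then $d=d_0-u+v$, where $d_0(x)=f(x)+\mu_{i+1}$ is the out-degree after all backward pairs are reversed. The cyclic triples of that modified tournament have size $\mu_1\mu_2\mu_3$. Counting as in \eqref{eq:depth} gives
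\[
D(q)=\mu_1\mu_2\mu_3+\iint_B\big(d_0(x)-d_0(y)\big)-\frac12\int(u-v)^2,
\]
where all integrals are with respect to $\mu$. For $(x,y)\in B$ we have $d_0(x)-d_0(y)=1-g(x)-f(y)+O(\delta)$. The backward partners of a point of $S_i$ form a final angular segment of $S_{i+1}$ and an initial angular segment of $S_{i-1}$. Hence $\frac12\int u^2=\iint_Bf(y)$ and $\frac12\int v^2=\iint_Bg(x)$. As $(u-v)^2\le u^2+v^2$, we obtain
\begin{equation}\label{eq:back}
D(q)\ge1-O(\delta^2)+\iint_B\big(1-2g(x)-2f(y)-O(\delta)\big).
\end{equation}

For $x\in S_i$ we have $a_{i-1}\to x\to a_{i+1}$, by the definition of the sectors. So, for $j\neq i$, the line $qx$ separates $a_j$ from the backward partners of $x$ in $S_j$. The centerpoint property now gives $u,v\le\frac23+O(\delta)$.

If $(x,y)\in B$, then $g(x)f(y)\le\beta$, because moving $x$ earlier and $y$ later within their sectors keeps the pair backward. Consider the backward pairs with $g(x)\le f(y)$; for these $g(x)\le\sqrt\beta$. When $x$ is fixed, $f(y)$ is uniformly distributed on $[g(x),u(x)]$. So the mean of $2g(x)+2f(y)$ is
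\[
3g(x)+u(x)\le3\sqrt\beta+\tfrac23+O(\delta).
\]
The pairs with $g(x)>f(y)$ are treated in the same way, with $y$ fixed. If $\beta\le\frac1{400}$, then \eqref{eq:back} yields $D(q)\ge1-O(\delta^2)+\beta/6$, and so $\beta=O(\delta^2)$.

Thus at each $q\in Q$ either $\beta(q)=O(\delta^2)$ or $\beta(q)>\frac1{400}$. The first alternative holds at $o$, where every backward pair has a point outside $A_1\cup A_2\cup A_3$. The function $\beta$ is continuous by dominated convergence, and $Q$ is connected. So the first alternative holds throughout $Q$.
\end{proof}

Next we choose where to work inside $Q$. Put $\sigma=\rho^{1/100}$, and write $q+\tau e_k$ for the point obtained by multiplying the $k$th coordinate of $q$ by $\sigma^\tau$. For $\tau>0$ it lies on the segment $qa_k$.

\begin{cla}\label{cla:edge}
After permuting the indices, there are points $q$ and $q'=q+e_3$ in $Q$ such that the sets $X=S_3(q)\cap S_2(q')$ and $Y=S_3(q)\setminus S_3(q')$ and the triangle $\Delta=qq'a_1$ satisfy
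\[
\mu(X)\ge\frac{\delta}{600}\qquad\text{and}\qquad\mu(Y\cap\Delta)\le\frac{\mu(X)}{10}.
\]
\end{cla}
\begin{proof}
A point of $U\cap S_k(o)$ does not lie in $S_k(o+100e_k)$. So $U$ is covered by the $600$ sets $S_k(o+te_k)\cap S_j(o+(t+1)e_k)$, where $j\ne k$ and $t=0,\dots,99$. One of them has mass at least $\delta/600$. Fix its $t$, and permute the indices so that $k=3$ and $j=2$. For $i=0,\dots,100$, both $q^{(i)}=o+te_3+ie_1$ and $q^{(i)}+e_3$ lie in $Q$. Let $X^{(i)}$ and $C^{(i)}$ be the sets $X$ and $Y\cap\Delta$ obtained from $q=q^{(i)}$.

For a point $x$, put $\eta_k=\log_\sigma(x_k/q^{(i)}_k)$, with $\eta_k=-\infty$ if $x_k\le0$. The interior of $\Delta$ is given by $\eta_2<\eta_1$ and $\eta_2<\eta_3<\eta_2+1$. Therefore
\begin{align*}
X^{(i)}&=\{\eta_1<\eta_2<\eta_3<\eta_2+1\},\\
C^{(i)}&=\{\eta_2<\eta_1<\eta_3<\eta_2+1\},\\
X^{(i+1)}&=\{\eta_1-1<\eta_2<\eta_3<\eta_2+1\}.
\end{align*}
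The first two sets are disjoint subsets of the third. In particular, $\mu(X^{(i)})\ge\delta/600$ for all $i$. If none of $q^{(0)},\dots,q^{(99)}$ satisfied the claim, we would have $\mu(X^{(100)})\ge1.1^{100}\,\delta/600>\delta$. This is impossible, since $X^{(100)}\subset U$.
\end{proof}

We can now finish the proof. Take $q,q',X,Y,\Delta$ from Claim~\ref{cla:edge}, and let $L=\lceil\delta^{-1/2}\rceil$. As $p$ moves along the segment from $q$ to $q'$, the sector $S_3(p)$ shrinks and the other two grow. Choose $p_0=q,p_1,\dots,p_L=q'$ along this segment so that the sets $Y_l=S_3(p_{l-1})\setminus S_3(p_l)$ have equal masses. As $Y\subset U$, these masses are at most $\delta/L$. The triangles $\Delta_l=p_{l-1}p_la_1$ partition $\Delta$.

Fix $l$, and put
\[
R_1=S_1(p_{l-1}),\qquad R_2=S_2(p_{l-1}),\qquad R_3=S_3(p_l),\qquad\gamma=\delta+\mu(\Delta_l).
\]
The sets $R_1,R_2,R_3,Y_l$ partition the plane. We count three kinds of members of the intersecting family $\ff_l=\ff_{\Delta_l}$, with $\theta$ and $\med$ referring to $\Delta_l$.

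\smallskip
(i) {\em One vertex in each $R_i$.} The masses of the $R_i$ are $1+O(\delta)$ and add up to $3-\mu(Y_l)$, so their product is $1-\mu(Y_l)+O(\delta^2)$. By Claim~\ref{cla:sectors}, all these triangles contain both $p_{l-1}$ and $p_l$, apart from a family of size $O(\delta^2)$. By Claim~\ref{cla:med}, they contribute at least $1-\mu(Y_l)-O(\delta^2)$ to $|\ff_l|$.

\smallskip
(ii) {\em One vertex $y\in Y_l\setminus\Delta_l$, and the others in two different sets $R_i$.} Take a member of the first kind whose vertices $b_i\in R_i$ all lie outside $\Delta_l$. Such members have size at least $1-O(\gamma)$. The vectors $\theta(b_i)$ positively span $\R^2$, so $-\theta(y)$ lies in the open cone of two of them, except for a null set of triples. Thus one of $yb_1b_2$, $yb_2b_3$, $yb_3b_1$ belongs to $\ff_l$. Let $N_{ij}$ be the measure of the set of pairs in $R_i\times R_j$ that form a member of $\ff_l$ with $y$. Integrating over $(b_1,b_2,b_3)$ gives
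\[
\mu(R_3)N_{12}+\mu(R_1)N_{23}+\mu(R_2)N_{31}\ge1-O(\gamma),
\]
and hence $N_{12}+N_{23}+N_{31}\ge1-O(\gamma)$. So members of this kind contribute at least $\mu(Y_l\setminus\Delta_l)(1-O(\gamma))$.

\smallskip
(iii) {\em One vertex $x\in X\cap Y_l$, and two in $R_1\setminus\Delta_l$.} The line $qq'$ has equation $x_1/q_1=x_2/q_2$, so it separates $x$ from $R_1$ and from $a_1$. In particular $x\notin\Delta_l$. The coordinates $x_2,x_3$ are positive, and $x_3/x_2$ lies between the corresponding ratios for $p_{l-1}$ and $p_l$. So the segment $xa_1$ crosses the segment $p_{l-1}p_l$. Consequently, each of the lines $qq'$ and $xa_1$ has the form $\{\psi=\med\psi\}$.

Regard $qq'$ as horizontal, with $a_1$ above it, and let $b,b'\in R_1\setminus\Delta_l$ lie on opposite sides of the line $xa_1$. By Claim~\ref{cla:med}, the vector $\theta(x)$ points downwards along this line, while $\theta(b)$ and $\theta(b')$ point upwards and to opposite sides of it. The three vectors positively span $\R^2$, so $xbb'\in\ff_l$. As $a_1$ is a centerpoint, each side of the line $xa_1$ has between one third and two thirds of the mass of $A_1$. So members of this kind contribute at least $\mu(X\cap Y_l)(\frac29-O(\gamma))$.

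\smallskip
Adding the three contributions, we get
\[
\delta^4\ge|\ff_l|-1\ge\frac29\,\mu(X\cap Y_l)-\mu(Y_l\cap\Delta_l)-O\Big(\delta^2+\frac\delta L\,\mu(\Delta_l)\Big).
\]
Now sum over $l$, and use $\sum_l\mu(\Delta_l)\le3$ together with Claim~\ref{cla:edge}. This gives
\[
L\delta^4\ge\Big(\frac29-\frac1{10}\Big)\mu(X)-O\Big(L\delta^2+\frac\delta L\Big)\ge\frac{\delta}{5000}-O(\delta^{3/2}),
\]
which is false for a sufficiently small absolute constant $\delta$. This proves \eqref{eq:goal}, and with it the theorem. \qed

\section{Open problems}

The main question left by Theorem~\ref{thm1} is whether convex position is needed for the upper bound.

\begin{pro}
Let $P$ be any set of $n$ points in general position. Does $\nu(\ff)\le s$ imply $|\ff|\le F_s(n)$ for every family $\ff$ spanned by $P$?
\end{pro}

The answer is yes for $s=1$ by \cite{FMOV}. For $s\ge2$, Theorems~\ref{thm1} and~\ref{thm2} place the asymptotic extremal density between $1-\frac3{s+3}$ and $1-\frac3{2s+4}$.

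A triangulation of a convex $(s+3)$-gon consists of $s+1$ pairwise disjoint triangles. This suggests a stronger form of our bound, which for $s=1$ is also proved in \cite{FMOV}.

\begin{pro}
Let $P$ be in convex position. Must every family of more than $\frac s{s+3}\binom{n+1}3$ triangles spanned by $P$ contain a triangulation of a convex $(s+3)$-gon?
\end{pro}

Finally, Theorem~\ref{thm3} and Janzer's construction give $\frac29<c<\frac14$. This excludes both natural candidates for $c$, but does not determine it.

\begin{pro}
Find the value of $c$.
\end{pro}

\end{document}
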